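\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Chebyshev surfaces and the integral Hodge conjecture\\
for 3-folds of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

On a smooth complex projective 3-fold, every integral Hodge class has a
positive multiple which is algebraic. The class itself need not be
algebraic, as Koll\'ar showed for certain hypersurfaces in $\P^4$
\cite{KollarTrento}. Voisin proved that this cannot happen on a uniruled
3-fold, or on a 3-fold with trivial canonical bundle and $b_1=0$
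\cite{Voisinint}. Grabowski treated abelian 3-folds \cite{Grabowski}, and
H\"oring and Voisin extended Voisin's method to 3-folds with isolated
singularities \cite{HV}. Totaro then proved the integral Hodge conjecture
whenever $X$ has Kodaira dimension zero and $h^0(X,K_X)>0$
\cite[Theorem 4.1]{Totaro}. The last assumption cannot be dropped, by
Benoist and Ottem \cite{BO}.

This paper gives a shorter and more elementary proof of Totaro's theorem,
in full generality (Theorem \ref{main}). The framework is Voisin's. A
surface $S$ of large degree $n$ in a minimal model $Y$ of $X$ determines a
linear system of quadrics, which describes the variation of Hodge
structure of $S$. If one of the quadrics is smooth, then deformations of
$S$ contain all the curves we need. The difficulty is to control the base
locus of the quadrics, and this is done by letting $S$ acquire many nodes.

The proofs in \cite{Voisinint,HV,Totaro} use Barth's symmetric
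determinantal surfaces. These have about $\frac16n^3\deg Y$ nodes, which
only just matches the dimension of the linear system $|S|$. A vanishing
theorem on a Grassmannian then bounds the dimension of the base locus by a
multiple of $n^2$, and a further argument is needed to improve that to a
constant \cite[Corollary 3 and Lemma 12]{Voisinint}. Our main point is
that both steps can be avoided. We pull back Chmutov's surfaces, defined
by Chebyshev polynomials, along a finite map $Y\to\P^3$. This gives about
$\frac38n^3\deg Y$ nodes, lying over periodic grids, and the constant
bound follows by inspecting the exponents of a Laurent polynomial (Lemma
\ref{grid}).

The other steps have counterparts in those three papers, as we indicate
along the way, but we prove each of them directly. By doing the Hodge
theory on a resolution of $Y$, we also dispense with the du Bois complex.
A different approach to Noether-Lefschetz loci in smooth Calabi-Yau
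3-folds is due to Mason \cite{Mason}, who deduces their density from a
theorem of Khelifa and Urbanik \cite{KU}. That rests on large monodromy
and the Ax-Schanuel theorem, neither of which is needed here.

\section{Notation}

Varieties are defined over $\C$. A {\it Hodge class }on a smooth
projective variety $X$ is an element of $H^{2j}(X,\Z)$, possibly torsion,
which has type $(j,j)$ in complex cohomology. We say that $X$ satisfies
the {\it integral Hodge conjecture }if all Hodge classes are $\Z$-linear
combinations of classes of subvarieties. The Lefschetz $(1,1)$ theorem
says that this holds for $j=1$. So for a 3-fold the only question concerns
$H^4(X,\Z)\cong H_2(X,\Z)$, and the answer depends only on the birational
class of $X$ \cite[Lemma 15]{Voisinsome}.

For a normal projective variety $Y$ of dimension at least 2, let $TY$ be
the dual of $\Omega^1_Y$. Besides Serre's vanishing theorem, we use that
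$H^1(Y,TY(-n))=0$ for large $n$. This is the Enriques-Severi-Zariski
lemma, which applies because a reflexive sheaf on $Y$ has depth at least 2
at every closed point \cite[proof of Corollary III.7.8]{Hartshorne}.

A {\it node }is an ordinary double point of a surface. Analytically, it is
the quotient $\C^2/\pm 1$.

\section{The minimal model and its resolution}
\label{model}

In this section, we choose a birational model of the 3-fold and show that,
modulo classes of curves, its second homology comes from a surface (Lemma
\ref{lefschetz}).

Let $X$ be a smooth projective 3-fold of Kodaira dimension zero with
$h^0(X,K_X)>0$. By the minimal model and abundance theorems
\cite{KM,Kawamata}, $X$ is birational to a terminal 3-fold
$Y\subset\P^r$ such that $K_Y$ is torsion. As $K_Y$ has a nonzero section,
it is trivial; fix a generator $\omega$. The singularities of a terminal
3-fold with Cartier canonical class are isolated rational hypersurface
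singularities \cite[3.2 and 3.8]{Reid}.

By birational invariance, we may take $X$ to be the functorial resolution
$\pi\colon X\to Y$. This is an isomorphism over the smooth locus,
$E=\pi^{-1}(\Sing Y)$ is a divisor with simple normal crossings, and
actions of algebraic groups on $Y$ lift to $X$
\cite[Theorem 3.36 and Proposition 3.9.1]{KollarRes}. In particular,
global vector fields on $Y$ lift to $X$. Since the singularities are
rational, $\pi_*K_X=K_Y$, and so $\omega$ is a holomorphic 3-form on $X$.
We keep $X$, $Y$ and $\omega$ fixed for the rest of the paper.

A smooth surface $S$ in $|O_Y(n)|$ misses $\Sing Y$, and so we have an
inclusion $i\colon S\to X$.

\begin{lemma}
\label{lefschetz}
The group $H_2(X,\Z)$ is generated by $i_*H_2(S,\Z)$ together with classes
of curves.
\end{lemma}

\begin{proof}
The Lefschetz hyperplane theorem holds for local complete intersections
\cite[Part II, section 1.2]{GM}, and it says here that $H_2(S,\Z)$ maps
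onto $H_2(Y,\Z)\cong H_2(X,E;\Z)$. So it suffices to show that curves
generate $H_2(E,\Z)$. That is \cite[Lemma 3.1]{Totaro}; here is a short
proof.

Let $E_j$ be the components of $E$. The fibers of $\pi$ have dimension at
most 2, and so $H^2(E_j,O)$ is a quotient of $R^2\pi_*O_X=0$. By the
Lefschetz $(1,1)$ theorem, curves generate $H_2(E_j,\Z)$. For a union $D$
of components of $E$, let $Q(D)$ be the cokernel of
$\oplus_{E_j\subset D}H_2(E_j,\Z)\to H_2(D,\Z)$. We have to show that
$Q(E)=0$.

First, $Q(E)$ is finite. By the exponential sequence and the vanishing of
$R^2\pi_*O_X$, every element of $H^2(E,\Z)$ is the Chern class of a line
bundle on $E$, hence a difference of two hyperplane classes. So
$H^2(E,\Q)$ is pure of weight 2. The kernel of
$H^2(E,\Q)\to\oplus H^2(E_j,\Q)$ is the part of weight less than 2
\cite[Proposition 8.2.5]{Deligne}, and so it is zero. Dually,
$Q(E)\otimes\Q=0$.

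Next, $Q(E)$ is torsion-free. For $E_k$ not contained in $D$, let $\Gamma$
be the curve $D\cap E_k$. The group $H_2(\Gamma,\Z)$ is generated by the
components of $\Gamma$, each of which lies in a component of $D$. So the
Mayer-Vietoris sequence gives an exact sequence
$$0\to Q(D)\to Q(D\cup E_k)\to H_1(\Gamma,\Z).$$
The first homology of a projective curve is torsion-free, and we conclude
by induction on the number of components.
\end{proof}

\section{Curves on a moving surface}
\label{moving}

We now attach a family of quadratic forms to a surface in $Y$, and deduce
the main theorem from the existence of a nondegenerate one (Proposition
\ref{quadric}, below). This deduction is a form of Green's infinitesimal
criterion \cite[v.~2, section 5.3.4]{Voisinbook}, as applied to integral
classes in \cite[Proposition 1]{Voisinint} and \cite[Lemma 4.2]{Totaro}.

Let $s\in H^0(Y,O(n))$ define a smooth surface $S$, and let $V$ be a
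complement to $\C s$ in $H^0(Y,O(n))$. The map $w\mapsto\Res(w\omega/s)$
identifies $O_S(n)$ with $K_S$, and hence $TS(n)$ with $\Omega^1_S$. Write
$\delta\in H^1(S,TS(-n))$ for the extension class of
$$0\to TS\to TY|_S\xrightarrow{\ ds\ } O_S(n)\to 0.$$
The boundary maps for twists of this sequence are given by multiplication
with $\delta$. Thus, for $g\in H^0(S,O(d))$,
\begin{equation}
\label{jacobian}
g\delta=0\iff g=ds(\xi)\text{ for some }\xi\in H^0(S,TY(d-n)|_S).
\end{equation}
For $v$ and $w$ in $V$, the class $vw\delta$ lies in
$H^1(S,\Omega^1)=H^{1,1}(S)$. So each $\lambda\in H^{1,1}(S)$ gives a
symmetric bilinear form on $V$,
$$q_\lambda(v,w)=\int_S\lambda\wedge vw\delta.$$

Let $A=i^*H^2(X,\Q)$, and let $\Lambda$ be the kernel of
$i_*\colon H^2(S,\Z)\to H^4(X,\Z)$. By the projection formula,
$\Lambda_\Q=A^\perp$. Since $A$ contains an ample class, $\Lambda_\Q$ is a
sub-Hodge structure of the primitive cohomology of $S$, and so the
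intersection form is nondegenerate on it. We get an orthogonal sum of
Hodge structures,
\begin{equation}
\label{split}
H^2(S,\Q)=A\oplus\Lambda_\Q,\qquad\text{with}\qquad
\Lambda^{2,0}=\{\Res(w\omega/s): w\in V\}.
\end{equation}
The description of $\Lambda^{2,0}$ holds because $i_*$ on $H^{2,0}(S)$ is,
up to a nonzero scalar, the boundary map for
$0\to K_X\to K_X(S)\to K_S\to 0$, while
$H^0(X,K_X(S))=H^0(Y,O(n))\,\omega$.

\begin{theorem}
\label{main}
The integral Hodge conjecture holds for every smooth complex projective
3-fold $X$ which has Kodaira dimension zero and $h^0(X,K_X)>0$.
\end{theorem}

\begin{proof}
Take $X\to Y$ as in section \ref{model}. By Proposition \ref{quadric}, we
can choose $S$ and $\lambda$ such that $q_\lambda$ is nondegenerate. That
is a Zariski open condition on $\lambda$, and so we can take $\lambda$ to
be real.

For $t$ in a small ball $U$ around $0$ in $V$, let $S_t$ be the smooth
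surface $s+t=0$. Identify $H^2(S_t,\Z)$ with $H^2(S,\Z)$ by parallel
transport. This preserves $i_*$, $A$ and $\Lambda$, and (\ref{split})
applies to each $S_t$. Define $\Psi\colon U\times H^2(S,\R)\to V^*$ by
$$\Psi(t,\gamma)(w)=\int_{S_t}\gamma\wedge\Res\frac{w\omega}{s+t}.$$
This map is holomorphic in $t$ and linear in $\gamma$. By (\ref{split}),
it vanishes for $\gamma$ in $A_\R$, and a class $\gamma$ in $\Lambda_\R$
has type $(1,1)$ on $S_t$ exactly when $\Psi(t,\gamma)=0$.

Up to sign, the Kodaira-Spencer class of the direction $v\in V$ is
$v\delta$. By Griffiths, the derivative of a family of holomorphic 2-forms
lies in $H^{2,0}\oplus H^{1,1}$, and its $(1,1)$ part is the contraction
of the form with the Kodaira-Spencer class
\cite[v.~1, section 10.2]{Voisinbook}. So the derivative of
$t\mapsto\Psi(t,\lambda)$ at $0$ is a nonzero multiple of the isomorphism
$q_\lambda\colon V\to V^*$. Also, $\Psi(0,\lambda)=0$. Neither statement
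is affected if we replace $\lambda$ by its component in $\Lambda_\R$. By
the implicit function theorem, the equation $\Psi(t,\gamma)=0$ has a
solution $t\in U$ for every $\gamma\in\Lambda_\R$ near $\lambda$. After
scaling, we obtain a nonempty open cone $C\subset\Lambda_\R$, each element
of which has type $(1,1)$ on some $S_t$.

Let $\alpha\in H^4(X,\Z)$ be a Hodge class. By Lemma \ref{lefschetz}, we
can subtract an algebraic class and assume that $\alpha=i_*\beta$ with
$\beta\in H^2(S,\Z)$. In rational cohomology, write $\beta=\beta'+\beta''$
with $\beta'\in A$ and $\beta''\in\Lambda_\Q$. The morphism of Hodge
structures $i_*$ is injective on $A$ and takes $\beta'$ to $\alpha$, and
so $\beta'$ has type $(1,1)$ on every $S_t$. The cone $C$ contains
arbitrarily large balls, and so there is an element $\gamma\in\Lambda$
with $\beta''+\gamma\in C$. Then $\beta+\gamma$ is a Hodge class on some
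$S_t$, hence the class of a divisor on $S_t$. Therefore
$\alpha=i_*(\beta+\gamma)$ is algebraic.
\end{proof}

\section{The quadrics associated to a surface of high degree}

It remains to find a nondegenerate form $q_\lambda$. In this section, we
obtain it from two estimates and prove one of them. The notation is that
of section \ref{moving}.

\begin{proposition}
\label{quadric}
For all large $n$, there is a smooth surface $S$ in $|O_Y(n)|$ and a class
$\lambda\in H^{1,1}(S)$ such that $q_\lambda$ is nondegenerate.
\end{proposition}

The base locus of the quadrics $q_\lambda$ is the cone
$$B=\{v\in V: v^2\delta=0\}.$$
The two estimates are as follows.

\begin{lemma}
\label{base}
There is an integer $M$ such that, for all large $n$, some smooth surface
$S$ in $|O_Y(n)|$ has $\dim B\leq M$.
\end{lemma}

\begin{lemma}
\label{rank}
Fix an integer $M\geq 0$. If $n$ is large enough, then for every smooth
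surface $S$ in $|O_Y(n)|$ and every nonzero $v\in V$, the subspace
$vV\delta$ of $H^{1,1}(S)$ has dimension greater than $M$.
\end{lemma}

\begin{proof}
(Proposition \ref{quadric}) This is the Bertini argument of
\cite[Lemma 15]{Voisinint}. Take $M$ and $S$ from Lemma \ref{base}, with
$n$ large. For nonzero $v\in B$, the classes $\lambda$ with
$v\in\ker q_\lambda$ form the orthogonal space to $vV\delta$, which has
codimension greater than $M$ by Lemma \ref{rank}. Since $\dim B\leq M$, a
general $\lambda$ has $B\cap\ker q_\lambda=0$. For general $\lambda$, the
rank of $q_\lambda$ is also as large as possible.

Suppose that such a form $q_\lambda$ has a nonzero vector $v$ in its
kernel, and let $V'$ be a complement to the kernel. For any
$\mu\in H^{1,1}(S)$, the determinant of $q_{\lambda+\epsilon\mu}$ on
$V'\oplus\C v$ is
$$\epsilon\, q_\mu(v,v)\det(q_\lambda|_{V'})+O(\epsilon^2).$$
It vanishes identically, by maximality of the rank. So $q_\mu(v,v)=0$ for
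all $\mu$. That is, $v$ is in $B$, a contradiction.
\end{proof}

Lemma \ref{rank} corresponds to \cite[Lemma 13]{Voisinint} and
\cite[Lemma 5.6]{Totaro}. The claim about polynomial ideals in the
following proof is a weak case of a theorem of Green \cite{Green}, for
which division with remainder is enough.

\begin{proof}
(Lemma \ref{rank}) Let $R=\oplus R_d$ be the homogeneous coordinate ring
of $\P^r$. Fix $c>0$ such that $TY(c)$ is globally generated and
$H^1(Y,O(d))=0$ for $d\geq c$. Take $n\geq c+rM$ so large that $Y$ is cut
out by forms of degree $n$, that $R_d$ maps onto $H^0(Y,O(d))$ for
$d\geq n$, and that
$$H^1(Y,TY(-n))=H^1(Y,TY(2n))=H^2(Y,TY(n))=0.$$
These conditions do not involve $S$. They imply that $R_d$ maps onto
$H^0(S,O(d))$ for $d\geq n+c$, and that $H^1(S,TY(2n)|_S)=0$.

Suppose that $v\in V$ has $\dim vV\delta\leq M$. We show that $v=0$. Let
$I\subset R$ be the homogeneous ideal of polynomials that kill
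$v\delta\in H^1(S,TS)$. By assumption, $I_n$ has codimension at most $M$
in $R_n$. Moreover, $I_{n+c}$ has no common zero in $\P^r$. Indeed, it
contains the forms that vanish on $S$. By (\ref{jacobian}), it also
contains lifts of the sections $ds(\xi)$ for $\xi\in H^0(Y,TY(c))$, and
these have no common zero on the smooth surface $S$.

We claim that $I_{3n}=R_{3n}$. Powers of linear forms span $R_{3n}$, and
so it suffices to show that $x_0^{3n}\in I$ for any coordinate system
$x_0,\ldots,x_r$. Put $y_j=x_j/x_0$ for $1\leq j\leq r$. The $M+1$ forms
$x_0^n,\,x_0^ny_j,\ldots,x_0^ny_j^M$ are linearly dependent modulo $I_n$.
So there is a monic polynomial $p_j(y_j)$ of degree at most $M$ with
$x_0^np_j\in I$. The polynomials $p_1,\ldots,p_r$ have finitely many
common zeros in $\C^r$. Choose an element $x_0^{n+c}g(y)$ of $I_{n+c}$
that vanishes at none of them. Then $g$ has an inverse $h$ modulo
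$(p_1,\ldots,p_r)$, which we can take to have degree at most $rM$. So
$1-gh$ has degree at most $2n$. Dividing by $p_1,\ldots,p_r$ in turn does
not raise degrees, and therefore $1=gh+\sum p_jb_j$ with
$\deg b_j\leq 2n$. The claim follows:
$$x_0^{3n}=(x_0^{n+c}g)(x_0^{2n-c}h)+\sum_j(x_0^np_j)(x_0^{2n}b_j)\in I.$$

Since $\Lambda^2TS\otimes O(2n)\cong K_S$, the wedge product makes
$H^1(S,TS)$ Serre dual to $H^1(S,TS(2n))$. Every element of the latter
space has the form $F\delta$ with $F\in R_{3n}$, because
$H^1(S,TY(2n)|_S)=0$. By the claim,
$v\delta\wedge F\delta=Fv\delta\wedge\delta=0$. Hence $v\delta=0$.

By (\ref{jacobian}), we can now write $v|_S=ds(\xi)$ for a section $\xi$
of $TY|_S$. As $H^1(Y,TY(-n))=0$, this section extends to a vector field
on $Y$, which lifts to $X$. Contracting $\omega$ with $\xi$ gives a
holomorphic 2-form on $X$ whose restriction to $S$ is $\Res(v\omega/s)$.
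By (\ref{split}), that restriction lies in $A_\C\cap\Lambda_\C=0$. So
$v=0$.
\end{proof}

\section{Chebyshev surfaces}

We finish by proving Lemma \ref{base}. The key fact is that very few
surfaces of degree close to $n$ pass through the nodes of the Chebyshev
surface of degree $n$ (Lemma \ref{grid}).

The Chebyshev polynomial $T_n$ has degree $n$ and satisfies
\begin{equation}
\label{chebyshev}
T_n(x)=\frac{z^n+z^{-n}}{2},\qquad
T_n'(x)=n\,\frac{z^n-z^{-n}}{z-z^{-1}}
\qquad\text{for } x=\frac{z+z^{-1}}{2}.
\end{equation}
Let $\Sigma_n\subset\P^3$ be the surface with affine equation
$$T_n(x_1)+T_n(x_2)+T_n(x_3)+1=0.$$
These surfaces are due to Chmutov; see \cite{AGV}. Linear systems through
their nodes have been studied, for other purposes, by Dimca and Sticlaru
\cite{DS}. The plane at infinity cuts $\Sigma_n$ in a Fermat curve, and so
$\Sigma_n$ is smooth there. Since $T_n'$ has simple roots, all the
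singularities of $\Sigma_n$ are nodes.

\begin{lemma}
\label{grid}
Fix an integer $c\geq 0$. The polynomials in $x_1,x_2,x_3$ of degree at
most $n+c$ that vanish at all nodes of $\Sigma_n$ form a vector space
whose dimension is bounded independently of $n$.
\end{lemma}

\begin{proof}
Let $b=c+3$; we can assume that $n\geq b$. Write $|a|=|a_1|+|a_2|+|a_3|$
for $a\in\R^3$, and measure distances in this norm. A polynomial $p$ as in
the lemma is determined by the Laurent polynomial
$$G(z_1,z_2,z_3)=p(x_1,x_2,x_3)\prod_{j=1}^3(z_j-z_j^{-1}),
\qquad x_j=\frac{z_j+z_j^{-1}}{2}.$$
All exponents of $G$ have norm at most $n+b$. Moreover, $G$ vanishes
whenever $u=(z_1^n,z_2^n,z_3^n)$ is one of the three points
\begin{equation}
\label{points}
(1,-1,-1),\qquad(-1,1,-1),\qquad(-1,-1,1).
\end{equation}
Indeed, either some $z_j$ is $\pm1$, or else $x$ is a node of $\Sigma_n$
by (\ref{chebyshev}).

Write $G=\sum_a z^ah_a(u)$ for Laurent polynomials $h_a$, where $a$ runs
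over representatives for $\Z^3/n\Z^3$ with all $|a_j|\leq n/2$. We can
multiply each $z_j$ by an $n$th root of unity without changing $u$. So, by
independence of characters, each $h_a$ vanishes at the three points
(\ref{points}).

We claim that $h_a=0$ if $a$ has distance greater than $3b$ from the set
$\{0,\pm n/2\}^3$. Inverting some of the variables $z_j$, we can assume
that $0\leq a_j\leq n/2$. Any monomial $u^k$ in $h_a$ satisfies
$|a+nk|\leq n+b$. This has three consequences.
\begin{enumerate}
\item Each $k_j$ is $0$ or $-1$. Otherwise, $|a+nk|\geq n+|a|>n+b$.
\item At most one $k_j$ is $-1$. For example, $k_1=k_2=-1$ would give
$$|a+nk|\geq n+|a-(n/2,n/2,0)|>n+b.$$
\item The monomials $u_1^{-1},u_2^{-1},u_3^{-1}$ do not all occur, because
the three corresponding numbers $|a+nk|$ add up to $3n+|a|>3(n+b)$.
\end{enumerate}
So, after permuting the variables, $h_a$ is a linear combination of $1$,
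$u_1^{-1}$ and $u_2^{-1}$. The points $(1,-1)$, $(-1,1)$ and $(-1,-1)$ are
not collinear, and hence $h_a=0$, as claimed.

The number of remaining indices $a$ is bounded in terms of $b$. For each
of them, $h_a$ involves only monomials $u^k$ with all $|k_j|\leq 2$. Thus
$G$ lies in the span of a bounded number of monomials.
\end{proof}

We now pull $\Sigma_n$ back to $Y$ and smooth it. Voisin showed that, in
such a degeneration, limits of elements of $B$ vanish at the nodes
\cite[Lemma 7]{Voisinint}. In our situation, this comes down to the fact
that nodes do not change the irregularity of a surface.

\begin{proof}
(Lemma \ref{base}) Let $f\colon Y\to\P^3$ be a finite linear projection.
The sheaf $f_*O_Y$ is torsion-free, and so it embeds in $O(c)^{\oplus m}$
for some positive integers $c$ and $m$. Given $n$, compose $f$ with a
general automorphism of $\P^3$; this does not change $c$ or $m$. Then
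$\Sigma_n$ misses $f(\Sing Y)$, the map $f$ is \'etale over the nodes of
$\Sigma_n$, and the inverse image of the smooth part of $\Sigma_n$ is
smooth, by Kleiman's transversality theorem
\cite[Theorem III.10.8]{Hartshorne}. So $S_0=f^{-1}(\Sigma_n)$ is a nodal
surface in the smooth locus of $Y$, and its nodes are all the points over
nodes of $\Sigma_n$.

Under the embedding $H^0(Y,O(n))\subset H^0(\P^3,O(n+c))^{\oplus m}$, a
section that vanishes at the nodes of $S_0$ goes to $m$ polynomials that
vanish at the nodes of $\Sigma_n$. By Lemma \ref{grid}, such sections form
a space of dimension at most $M$, for some $M$ independent of $n$.

Choose a pencil $s_t=s_0+ts_\infty$ in $H^0(Y,O(n))$, where $s_0$ defines
$S_0$ and $s_\infty$ defines a smooth surface. Let $\Delta$ be a Zariski
open neighborhood of $0$ in the affine line such that $S_t=\{s_t=0\}$ is
smooth for all nonzero $t\in\Delta$. For $t\in\Delta$, consider the map
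$$ds_t\colon H^0(S_t,TY(n)|_{S_t})\to H^0(S_t,O(2n)).$$
For large $n$, Serre vanishing shows that the source and target have
dimensions
$$h^0(Y,TY(n))-h^0(Y,TY)+h^1(Y,TY)\quad\text{and}\quad
h^0(Y,O(2n))-h^0(Y,O(n)).$$
These do not depend on $t$. By Grauert's theorem, the maps $ds_t$ form a
map of vector bundles on $\Delta$.

We check that this map has constant rank. Since $S_t$ is normal, the
kernel of $ds_t$ is the space of sections of $TS_t(n)\cong\Omega^1_{S_t}$
over the smooth locus of $S_t$. Any such 1-form extends to the minimal
resolution $\widetilde S_t$. Indeed, at a node it comes from an invariant
1-form near the origin of $\C^2$, by Hartogs's theorem. So it is a
combination of $x\,dx$, $x\,dy$, $y\,dx$ and $y\,dy$ with invariant
coefficients, and these forms are regular in the charts $(x^2,y/x)$ and
$(y^2,x/y)$ of the resolution. Therefore
$$\dim\ker(ds_t)=h^0(\widetilde S_t,\Omega^1)=h^1(\widetilde S_t,O)
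=h^1(S_t,O)=h^1(Y,O).$$
The third equality holds because nodes are rational singularities. The
last holds because $H^j(Y,O(-n))$ is dual to $H^{3-j}(Y,O(n))$, which is
zero for $j=1,2$ and large $n$.

Thus the images of the maps $ds_t$ form a subbundle. It follows that the
cones
$$B_t=\{v\in H^0(Y,O(n)): v^2|_{S_t}\in\im(ds_t)\}$$
are the fibers of a closed subset of $\Delta\times H^0(Y,O(n))$. As $ds_0$
vanishes at the nodes of $S_0$, so does every element of $B_0$. Hence
$\dim B_0\leq M$. By semicontinuity, applied to the projectivized cones,
$\dim B_t\leq M$ for general $t$. Finally, $B_t$ contains the cone $B$ of
the smooth surface $S_t$, by (\ref{jacobian}). This proves Lemma
\ref{base}, and with it Proposition \ref{quadric} and Theorem \ref{main}.
\end{proof}

\end{document}
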